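\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{preremark}[thm]{Remark}
\newtheorem{preex}[thm]{Example}
\newenvironment{remark}{\begin{preremark}}{\qed\end{preremark}}
\newenvironment{ex}{\begin{preex}}{\qed\end{preex}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\db}{\partial_{\bar z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Ok}{\mathscr{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\La}{\mathcal{L}}
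\newcommand{\w}{\wedge}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{section}

\title[Norm estimates for $\dbar$ in all degrees]{Norm estimates for the $\dbar$-equation in all degrees on an analytic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32W05, 32C35, 32B15, 46E35}

\begin{document}

\begin{abstract}
We prove that on any analytic space of pure dimension, possibly singular and non-reduced, the $\dbar$-equation for $(0,q)$-forms can be solved locally with a gain of one derivative, in Sobolev and H\"older norms of high order defined by local approximation. When the underlying reduced space is smooth, this gives $L^p$-estimates for an intrinsic pointwise norm, for all $p$ and $q$ and with no Cohen-Macaulay assumption. We also show that the order must be high: the $L^p$-estimate of Andersson and L\"ark\"ang for $(0,1)$-forms is false in higher degrees.
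\end{abstract}

\maketitle

\section{Introduction}

On a complex manifold the $\dbar$-equation is locally solvable in every degree, with a solution that has one more derivative than the data. Much less is known on analytic spaces. In the reduced case, the $L^2$-theory of Pardon and Stern \cite{PS}, see also \cite{Ru2}, leads to the cohomology of a resolution of singularities rather than that of the space itself. There are H\"older estimates for special singularities, e.g., \cite{FG}, and for arbitrary singularities there are weighted $L^2$-estimates, with a loss, for data that vanish to high order on the singular set, \cite{FOV}. The Koppelman formulas in \cite{AS,AL1} give solutions on any space of pure dimension, but in general without norm estimates.

\smallskip
Let $X$ be an analytic space of pure dimension $n\ge1$ with underlying reduced space $Z=X_{red}$. When $Z$ is smooth, Andersson \cite{A} has constructed an intrinsic coherent $\Ok_Z$-module $\N_X$ of differential operators $\Ok_X\to\Ok_Z$. A tuple $\La$ of local generators gives a pointwise norm $|\phi|_X=|\La\phi|$ on the sheaf $\E_X^{0,*}$ of smooth forms from \cite{AL1}. Andersson and L\"ark\"ang \cite{AL2} obtained local $L^p$-estimates in this norm for the equation $\dbar\psi=\phi$ under three restrictions: $\phi$ is a $(0,1)$-form, $X$ is Cohen-Macaulay, and $Z$ is smooth. They left open what happens without them. We shall see that their estimate fails in higher degrees, but that all three restrictions disappear for norms that involve sufficiently many derivatives.

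Consider a local embedding $X\subset\U\subset\C^N$, so that $\Ok_X=\Ok_\U/\J$. If $Z$ is singular, the complex $\E^{0,*}_X$ need not be exact, cf.~\cite{AS}, so we use the standard Dolbeault resolution $\E_\U^{0,*}/\J\E_\U^{0,*}$ of $\Ok_X$. In Section~\ref{norms} we define seminorms $\|\cdot\|_{s,p}$ on these forms, for non-integer $s>0$ and $1\le p\le\infty$, and we denote the completions by $W^{s,p}_{0,*}$. For instance, if $X$ is reduced, then a bound on $\|\phi\|_{s,\infty}$ means that the derivatives $\db^\beta\phi$, $|\beta|<s$, are bounded on $X$, and that for each ball $B$ of radius $t$ there is a polynomial $P$ in $\bar z$ of degree $<s$, with coefficients holomorphic on $X\cap B$, such that
$$
|\db^\beta(\phi-P)|\le Ct^{s-|\beta|}\quad\text{on } X\cap B,\quad |\beta|<s.
$$
If $X=\U$ we get the usual Sobolev and H\"older norms. In general $\dbar$ maps $W^{s+1,p}_{0,*}$ boundedly into $W^{s,p}_{0,*+1}$. Our main result is the converse.

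\begin{thm}\label{main}
Let $X\subset\U$ be any analytic space of pure dimension and let $x\in X$. There are a number $s_0$ and arbitrarily small neighborhoods $\Omega'\subset\subset\Omega$ of $x$ such that the following holds for all non-integer $s>s_0$ and $1\le p\le\infty$. If $\phi\in W^{s,p}_{0,q}(\Omega)$, $q\ge1$, and $\dbar\phi=0$, then there is $\psi\in W^{s+1,p}_{0,q-1}(\Omega')$ such that $\dbar\psi=\phi$ and
$$
\|\psi\|_{s+1,p,\Omega'}\le C_s\|\phi\|_{s,p,\Omega}.
$$
If $q=0$ and $\dbar\phi=0$, then $\phi$ is a section of $\Ok_X$ in $\Omega'$.
\end{thm}

When $Z$ is smooth we can work with $\E_X^{0,*}$ and with pointwise norms. In Section~\ref{pointwise} we define, for each integer $s\ge0$, an intrinsic pointwise norm $|\cdot|_{X,s}$ that dominates $|\cdot|_X$. Its value at a point depends only on a finite jet of the form there, and on a manifold it is equivalent to $\sum_{l\le s}|\nabla^l\phi|$. Let $L^{p,s}_{0,*}$ be the completion of $\E_X^{0,*}$ with respect to the $L^p$-norm of $|\cdot|_{X,s}$.

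\begin{thm}\label{mainpt}
Let $X$ be an analytic space of pure dimension such that $X_{red}$ is smooth, and let $x\in X$. There are a number $s_0$ and arbitrarily small neighborhoods $\V'\subset\subset\V$ of $x$ such that the following holds for all integers $s>s_0$, all $q\ge1$, and $1\le p\le\infty$. If $\phi\in L^{p,s}_{0,q}(\V)$ and $\dbar\phi=0$, then there is $\psi\in L^{p,s}_{0,q-1}(\V')$ such that $\dbar\psi=\phi$ and
$$
\big\||\psi|_{X,s}\big\|_{L^p(\V'_{red})}\le C_s\big\||\phi|_{X,s}\big\|_{L^p(\V_{red})}.
$$
If $\phi$ is smooth, then $\psi$ can be chosen smooth.
\end{thm}

In both theorems $s_0$ is locally bounded in $x$, and we get Dolbeault isomorphisms.

\begin{cor}\label{global}
Let $X$ have pure dimension and let $1\le p\le\infty$.

\smallskip\noindent
(i) If $X$ is a compact subspace of a complex manifold and $s\notin\mathbb Z$ is large, then the $\dbar$-complex of Banach spaces $W^{s-q,p}_{0,q}(X)$, $q\ge0$, has cohomology $H^q(X,\Ok_X)$. In particular $\dbar$ has closed range, and for $p=2$ we have a complex of Hilbert spaces in which each class has a unique harmonic representative.

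\smallskip\noindent
(ii) If $X_{red}$ is smooth, $\V\subset\subset X$ is open, and the integer $s$ is large, then the $\dbar$-cohomology of $L^{p,s}_{0,*,loc}(\V)$ is $H^*(\V,\Ok_X)$.
\end{cor}

For reduced spaces with isolated singularities, Lott \cite{Lo} obtained a Hilbert complex with cohomology $H^*(X,\Ok_X)$ by adding finite-dimensional spaces to the $L^2$-complex. The complex in (i) allows arbitrary singularities, but unlike his it depends on the embedding.

Our last result shows that $|\cdot|_{X,s}$ cannot be replaced by $|\cdot|_X$ in Theorem~\ref{mainpt}, and that $s_0$ there cannot be bounded in terms of the dimension. As in \cite{AL2}, $L^p_{0,*}$ denotes the completion of $\E_X^{0,*}$ with respect to the $L^p$-norm of $|\cdot|_X$.

\begin{thm}\label{counter}
Let $2\le r\le n$ and $s\ge0$ be integers. There is a Cohen-Macaulay space $X$ with $X_{red}=\C^n$ that has the following properties, for every neighborhood $\V$ of $0$.

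\smallskip\noindent
(i) There is a $\dbar$-closed $\phi\in L^{\infty,s}_{0,r-1,loc}(X)$ such that $\dbar\psi=\phi$ has no solution in $L^1_{0,r-2}(\V)$. If $r\ge3$, there is not even a current solution with $|\psi|_X$ integrable on $\V_{red}$.

\smallskip\noindent
(ii) There are smooth $\dbar$-closed $(0,r)$-forms $\theta_\epsilon$ such that $|\theta_\epsilon|_{X,s}\to0$ locally uniformly, whereas $\liminf\int_{\V_{red}}|\psi_\epsilon|_X\,dV>0$ for any smooth solutions to $\dbar\psi_\epsilon=\theta_\epsilon$.
\end{thm}

The case $r=2$ of (i) also calls for a correction of \cite[Theorem~1.1]{AL2}. The proof given there yields a current $\psi$ such that $|\psi|_X$ satisfies the stated estimate, but in general $\psi$ cannot be chosen in the completion $L^p_{0,0}$. Thus the question in \cite[Remark~5.3]{AL2} has a negative answer.

\smallskip
The proof of Theorem~\ref{main} uses no integral formulas. It rests on a version of Cartan's Theorem~B with bounds that are uniform over all small balls, see Section~\ref{cartan}. In Section~\ref{solving} we approximate $\phi$ by a \v Cech cocycle at each dyadic scale, going from fine scales to coarse ones. Each step costs a constant $C_0$ that does not depend on $s$ and gains a factor $2^{-s}$, so the errors can be summed when $s$ is large. Theorem~\ref{mainpt} is deduced in Section~\ref{pointwise}, and Theorem~\ref{counter} is proved in Section~\ref{example}. Since $C_0$ comes from a compactness argument, we get no explicit value of $s_0$.

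\section{Some preliminaries}\label{prel}

Let $\U\subset\C^N$ be a bounded open set and let $\F$ be a coherent sheaf that is generated by finitely many sections over $\U$. By a \emph{smooth form} we mean a section of $\E_\U^{0,*}\otimes_{\Ok_\U}\F$, that is, a finite sum $\sum a_kg_k$ where $a_k$ are smooth $(0,*)$-forms and $g_k$ are sections of $\F$. The operators $\dbar$ and $\db^\beta=\partial^{|\beta|}/\partial\bar z^\beta$ act on the $a_k$. By Malgrange's theorem \cite{Ma}, $\E_\U$ is flat over $\Ok_\U$, so the smooth forms give a fine resolution of $\F$. In particular, a smooth $\dbar$-closed form of positive degree on a convex open set is $\dbar$ of a smooth form.

\subsection{Noetherian operators}\label{noether}
Let $Z\subset\U$ be an analytic set of pure dimension $n\ge1$, possibly $\U$ itself. We assume that we are given an injective sheaf mapping
$$
\La\colon\F\to\Ok_Z^\varrho
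$$
that is a holomorphic differential operator of order at most $m$. For $\F=\Ok_X$ and $Z=X_{red}$ such a tuple of Noetherian operators always exists locally, see \cite{Bj,A}. If $X$ is reduced we take the identity, so that $m=0$. We will prove Theorem~\ref{main} for an arbitrary pair $(\F,\La)$.

For a multiindex $\alpha$ and $y\in Z$, let $\La_\alpha g(y)=\La((z-y)^\alpha g)(y)$. Then $\La_\alpha$ is a holomorphic differential operator of order at most $m-|\alpha|$, it vanishes if $|\alpha|>m$, and
\begin{equation}\label{leibniz}
\La_\alpha(ag)=\sum_\gamma\frac{\partial_z^\gamma a}{\gamma!}\,\La_{\alpha+\gamma}g .
\end{equation}
This formula extends $\La_\alpha$, coefficientwise, to smooth forms. The natural norm at scale $t$ is
$$
|g|_t=\sum_\alpha t^{-|\alpha|}|\La_\alpha g|,\quad 0<t\le1,
$$
which is a function on $Z$. It changes by at most a bounded factor, locally uniformly and uniformly in $t$, if we multiply $t$ by a constant, change the coordinates, or replace $\La$ by a tuple that generates the same $\Ok_Z$-module.

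\subsection{The case when $X_{red}$ is smooth}\label{smoothred}
Assume that $Z=X_{red}$ is smooth, and choose a local embedding of $X$ with coordinates $(z,w)$ such that $Z=\{w=0\}$. The projection $(z,w)\mapsto z$ makes $\Ok_X$ a coherent $\Ok_Z$-module. By \cite{A}, see also \cite[Section~3]{AL2}, there are a multiindex $M$ and holomorphic functions $\gamma_k$ such that $\N_X$ is generated by the operators $\partial_z^\beta\partial_w^{M-\alpha}(\gamma_k\phi)|_{w=0}$, where $\alpha\le M$ and $|\beta|\le|\alpha|$. Let $\ell$ be the tuple of those with $\beta=0$. It is $\Ok_Z$-linear and injective, and $\N_X$ is generated by the components of
\begin{equation}\label{generators}
\La\phi=\big(\partial_z^\beta\ell(w^\alpha\phi)\big)_{|\beta|\le|\alpha|}.
\end{equation}
Where $X$ is Cohen-Macaulay, $\Ok_X$ is a free $\Ok_Z$-module and $\ell$ is pointwise injective, \cite[Lemma~4.3]{AL2}. There we may replace $\ell$ by the tuple of coefficients with respect to a basis.

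By Taylor's formula in $w$, the mapping $\E_Z^{0,*}\otimes_{\Ok_Z}\Ok_X\to\E_X^{0,*}$ is surjective. Its kernel is, by the definition of $\E_X^{0,*}$, the kernel of $\ell$, which is zero by flatness. Thus $\E_X^{0,*}$ is covered by Section~\ref{noether}, with $\U=Z$, $\F=\Ok_X$, and $\La$ as in \eqref{generators}. In this case
\begin{equation}\label{tnorm}
|g|_t\sim\sum_{|\beta|\le|\alpha|}t^{|\beta|-|\alpha|}|\partial_z^\beta\ell(w^\alpha g)|,\quad\text{and hence}\quad |w^\alpha g|_t\lesssim t^{|\alpha|}|g|_t .
\end{equation}
It follows that $|g|_t(y)\sim\sum t^{-|\gamma|-|\alpha|}|(z-y)^\gamma w^\alpha g|_X(y)$. So, up to equivalence, $|g|_t$ depends neither on the embedding nor on the projection.

\section{Sobolev and H\"older norms on $X$}\label{norms}

Our definition is modelled on the description of Besov spaces on closed sets by local polynomial approximation, due to Jonsson and Wallin \cite{JW}. The role of polynomials is played by the \emph{polyanalytic} forms
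$$
P=\sum g_{\beta I}\,\bar z^\beta d\bar z^I,
$$
where the sum is finite and $g_{\beta I}$ are sections of $\F$. The degree of $P$ is its degree in $\bar z$.

Let $t_j=2^{-j}$, $j\ge0$. A \emph{vertex} $v$ of level $j$ is a point $x_v$ in the lattice $t_j\mathbb Z^{2N}\subset\C^N$, labelled by $j$, and $cQ_v$ is the open cube with center $x_v$ and side $2ct_j$. Fix a non-integer $s>0$, with integer part $[s]$. The \emph{jet} of a smooth form $\phi$ consists of the vector-valued functions
$$
\phi_{\alpha\beta}=\La_\alpha\db^\beta\phi\ \text{ if } |\beta|-|\alpha|<s,\qquad \phi_{\alpha\beta}=0\ \text{ if }|\beta|-|\alpha|>s,
$$
on $Z$. If $v$ has level $j$ and $P$ is polyanalytic in $5Q_v$, let
$$
E_v(\phi,P)^p=\sum_{\alpha,\beta}\int_{Z\cap5Q_v}\big(t_j^{|\beta|-|\alpha|}|\phi_{\alpha\beta}-\La_\alpha\db^\beta P|\big)^p\,dV,
$$
and let $E_v(\phi)$ be the infimum over all $P$ of degree at most $[s]+m$. Here and below we make the usual modifications when $p=\infty$.

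\begin{df}
For an open set $\Omega\subset\subset\U$ we let
$$
\|\phi\|_{s,p,\Omega}^p=\sum_{\alpha,\beta}\int_{Z\cap\Omega}|\phi_{\alpha\beta}|^p\,dV+\sum_{j\ge0}t_j^{-sp}\sum_{v}E_v(\phi)^p,
$$
where the last sum is over the vertices of level $j$ with $5Q_v\subset\Omega$. The space $W^{s,p}_{0,q}(\Omega)$ is the separated completion of the space of $(0,q)$-forms that are smooth near $\overline\Omega$.
\end{df}

Since $E_v(\phi)$ is the distance from the jet to a linear subspace, $W^{s,2}_{0,q}$ is a Hilbert space. For the same reason $\|\cdot\|_{s,p}$ is lower semicontinuous under $L^p$-convergence of jets, so an element of $W^{s,p}_{0,q}$ is determined by its jet. If $P$ approximates $\psi$, then $\dbar P$ approximates $\dbar\psi$, and hence $\|\dbar\psi\|_{s,p}\lesssim\|\psi\|_{s+1,p}$.

We will use two standard consequences of the Lelong-Jensen formula, see, e.g., \cite[Chapter~III]{De}: locally uniformly in $y\in Z$,
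\begin{equation}\label{lelong}
\vol(Z\cap B(y,t))\lesssim t^{2n},\qquad |f(y)|\lesssim t^{-2n/p}\|f\|_{L^p(Z\cap B(y,t))}\quad\text{for holomorphic } f.
\end{equation}
We write $T^d_ya$ for the Taylor polynomial in $(z,\bar z)$ of degree $d$ of $a$ at $y$.

\subsection{Blocks}
A \emph{block} of level $j$ is a finite sum $\theta=\sum a_\nu g_\nu$ with the following properties, for some constant $A$. The $a_\nu$ are smooth $(0,*)$-forms with $|\nabla^la_\nu|\le t_j^{-l}$ for $l\le[s]+m+1$. Their supports have diameter at most $At_j$, and a ball of radius $t_j$ meets at most $A$ of them. Each $g_\nu$ is a section of $\F$ in the $t_j/A$-neighborhood of $\supp a_\nu$, where $|g_\nu|_{t_j}\le\lambda_\nu$. We call $t_j^{2n/p}\|(\lambda_\nu)\|_{\ell^p}$ the \emph{size} of the block. The constant $A$ will always be independent of the level and of the forms under consideration.

\begin{lma}\label{blocks}
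If $\theta_j$ are finitely many blocks, of level $j$ and size $\epsilon_j$, then
$$
\Big\|\sum_j\theta_j\Big\|_{s,p,\Omega}\lesssim\|(t_j^{-s}\epsilon_j)\|_{\ell^p}.
$$
\end{lma}

\begin{proof}
Let $ag$ be a term in $\theta_j$, with bound $\lambda$. By \eqref{leibniz},
\begin{equation}\label{atomjet}
|(ag)_{\alpha\beta}|\lesssim\lambda\, t_j^{|\alpha|-|\beta|}.
\end{equation}
By \eqref{lelong} the jet of $\theta_j$ thus has $L^p$-norm $\lesssim t_j^{-[s]}\epsilon_j$, and these numbers can be summed since $[s]<s$. Let $E_{kj}$ be the $\ell^p$-norm of $E_v(\theta_j)$ over the vertices of level $k$, and fix a small $c>0$. If $t_k\ge ct_j$ we take $P=0$, and \eqref{atomjet} gives $E_{kj}\lesssim(t_k/t_j)^{[s]}\epsilon_j$.

Assume that $t_k<ct_j$, that $v$ has level $k$, and that $5Q_v$ meets $\supp a$. Then $g$ is defined in $5Q_v$, and we approximate $ag$ by $P=(T^d_{x_v}a)g$, where $d=[s]+m$. If $|\beta|-|\alpha|<s$, then by \eqref{leibniz} and Taylor's formula,
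$$
t_k^{|\beta|-|\alpha|}|\La_\alpha\db^\beta(ag-P)|\lesssim\lambda\sum_{|\gamma|\le m-|\alpha|}(t_k/t_j)^{d+1-|\alpha|-|\gamma|}\lesssim\lambda(t_k/t_j)^{[s]+1}.
$$
If $|\beta|-|\alpha|>s$, then $t_k^{|\beta|-|\alpha|}|\La_\alpha\db^\beta P|\lesssim\lambda(t_k/t_j)^{|\beta|-|\alpha|}$, which has the same bound. Thus $E_{kj}\lesssim(t_k/t_j)^{[s]+1}\epsilon_j$. In both cases $t_k^{-s}E_{kj}\lesssim2^{-\delta|k-j|}t_j^{-s}\epsilon_j$, where $\delta$ is the distance from $s$ to $\mathbb Z$, and the lemma follows from Young's inequality.
\end{proof}

In particular, smooth forms have finite norm. The same computation shows that if $\phi=\sum a_kg_k$ is smooth and $d\ge[s]+m$, then for the \emph{Taylor approximants} $P_v=\sum(T^d_{x_v}a_k)g_k$ we have
\begin{equation}\label{taylor}
\Big(\sum_vE_v(\phi,P_v)^p\Big)^{1/p}=o(t_j^s),\quad j\to\infty,
\end{equation}
where the sum is over the vertices of level $j$ in a fixed compact set.

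\subsection{Comparison of approximants}
If $P$ is a polyanalytic $(0,q)$-form in an open set $W$, we treat $\bar z$ as an independent variable and let
$$
\|P\|_{W,t}=t^q\sup_{y\in Z\cap W,\ \omega\in W}\ \sum_I\Big|\sum_\beta\bar\omega^\beta g_{\beta I}\Big|_t(y).
$$

\begin{lma}\label{compare}
Let $\phi$ be a smooth $(0,q)$-form, let $v$ have level $j$ and $v'$ level $j$ or $j+1$, and let $P,P'$ be polyanalytic in $5Q_v$ and $5Q_{v'}$, respectively, of bounded degree. Then
$$
\|P-P'\|_{4Q_v\cap4Q_{v'},t_j}\lesssim t_j^{q-2n/p}\big(E_v(\phi,P)+E_{v'}(\phi,P')\big).
$$
If $\dbar\phi=0$, then also $\|\dbar P\|_{4Q_v,t_j}\lesssim t_j^{q-2n/p}E_v(\phi,P)$.
\end{lma}

\begin{proof}
Let $R=P-P'$ and let $R^\omega$ be obtained by replacing $\bar z^\beta$ by $\bar\omega^\beta$. Then $\La_\alpha R^\omega$ is holomorphic on $Z\cap5Q_v\cap5Q_{v'}$, and
$$
\La_\alpha R^\omega(y)=\sum_\beta\frac{(\bar\omega-\bar y)^\beta}{\beta!}\La_\alpha\db^\beta R(y).
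$$
Hence the $L^p$-norm of $t_j^{-|\alpha|}\La_\alpha R^\omega$ on this set is $\lesssim E_v(\phi,P)+E_{v'}(\phi,P')$, and the first estimate follows from \eqref{lelong}. If $\dbar\phi=0$, then $\sum_ld\bar z_l\w\phi_{\alpha,\beta+e_l}=0$ for all $\alpha$ and $\beta$, so the same argument applies to $R=\dbar P$.
\end{proof}

\begin{lma}\label{decompose}
Let $\Omega'\subset\subset\Omega$. If $\phi$ is smooth and $\|\phi\|_{s,p,\Omega}<M$, then in $\Omega'$ it is a finite sum of blocks $\theta_j$ whose sizes satisfy $\|(t_j^{-s}\epsilon_j)\|_{\ell^p}\lesssim M$.
\end{lma}

\begin{proof}
Fix $\Omega'\subset\subset\Omega_1\subset\subset\Omega$ and a large $i$. For each level $j\ge i$ take a partition of unity $\chi_v$ on $\Omega_1$ with $\supp\chi_v\subset\frac32Q_v$ and $|\nabla^l\chi_v|\lesssim t_j^{-l}$. Choose almost optimal $P_v$ at the levels $i\le j<J$, and Taylor approximants with $d=[s]+m+1$ at the level $J$. Let $\phi_j=\sum\chi_vP_v$, summed over level $j$. In $\Omega_1$ we have $\phi_{j+1}-\phi_j=\sum\chi_v\chi_{v'}(P_{v'}-P_v)$. By Lemma~\ref{compare}, Cauchy's estimates in $\bar\omega$, and \eqref{taylor}, these differences are blocks with the required sizes if $J$ is large. The same holds for $\phi_i$, as we see by taking $P'=0$ in Lemma~\ref{compare}. Finally $\phi-\phi_J=\sum a_k'g_k$, where $a'_k\to0$ in $C^d(\Omega_1)$ as $J\to\infty$. After multiplication by a fixed cutoff function this is a block of level $0$ and arbitrarily small size.
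\end{proof}

Blocks are preserved by changes of coordinates and by multiplication by smooth forms. By Lemmas~\ref{blocks} and~\ref{decompose} we thus get fine sheaves $W^{s,p}_{0,q,loc}$ that depend only on $\F$ and on the $\Ok_Z$-module generated by the components of $\La$. If $\F=\Ok_\U$ and $\La$ is the identity, then the two lemmas amount to the atomic decomposition of the Besov space $B^s_{p,p}$, see \cite{FJ}, so locally we recover the usual norms.

\section{Cartan's Theorem B on small balls}\label{cartan}

This section is devoted to the following result.

\begin{prop}\label{uniform}
Let $K\subset\U$ be compact. Let $W'\subset\subset W$ and $W'_l\subset\subset W_l$ be finitely many bounded convex open sets in $\C^N$ such that the $W_l$ cover $W$. There are $C$ and $t_*>0$ such that the following holds for all $x\in K$ and $0<t\le t_*$. If $g$ is an $\F$-valued \v Cech cocycle of positive degree on $\{x+t(W\cap W_l)\}$ and $|g|_t\le1$, then $g=\delta g'$ on $\{x+t(W'\cap W'_l)\}$, where $|g'|_t\le C$.
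\end{prop}

The idea is to fit the rescalings of $\F$ into finitely many flat families. For algebraic ideal sheaves, uniform division at all scales has recently been obtained in a similar spirit by Ding, Fang and Tang \cite{DFT}, who use Quot schemes. Here the sheaf is analytic, and the norm only sees the values on the singular variety $Z$.

\subsection{Flat families}
Let $S$ be a complex manifold, $B$ a neighborhood of $0$ in $\C^N_w$, and $\G$ a coherent sheaf on $S\times B$ that is flat over $S$ and has a finite free resolution
$$
\cdots\stackrel{f_2}{\longrightarrow}\Ok^{r_1}\stackrel{f_1}{\longrightarrow}\Ok^{r_0}\to\G\to0.
$$
By flatness it restricts to a resolution of each fiber $\G_\sigma$. Fix a convergent sequence $\sigma_\nu\to\sigma_\infty$ in $S$. We say that a sequence of sections $g_\nu$ of $\G_{\sigma_\nu}$ over an open subset of $B$ is \emph{tame} if near each point it lifts to a uniformly bounded sequence in $\Ok^{r_0}$. This condition is not affected by finitely many terms or by the choice of generators.

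\begin{lma}\label{flat}
(i) A bounded sequence of sections of the images of $f_i(\sigma_\nu,\cdot)$ has, near each point, a bounded sequence of preimages.

\noindent
(ii) The sheaf of tame sequences has no higher cohomology on convex open subsets of $B$.
\end{lma}

\begin{proof}
By Douady's theorem on privileged neighborhoods \cite[\S7]{Do}, each point has arbitrarily small compact polycylindrical neighborhoods $\Pi$ with the following property. On the Banach spaces of tuples that are continuous on $\Pi$ and holomorphic in its interior, there are bounded operators $s_i$ such that $A_i=f_{i+1}s_{i+1}+s_if_i$ is the identity for $i\ge1$ when $\sigma=\sigma_\infty$. For $\sigma$ close to $\sigma_\infty$, the $A_i$ then have uniformly bounded inverses. Since $A_if_{i+1}=f_{i+1}A_{i+1}$ we have $f_iA_i^{-1}f_{i+1}=0$, and thus $f_i=f_iA_i^{-1}s_if_i$. So $A_i^{-1}s_i$ provides the preimages in (i).

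By (i), the sheaf of tame sequences has a finite resolution by powers of the sheaf of locally bounded sequences of holomorphic functions, that is, of $\ell^\infty$-valued holomorphic functions. The latter is acyclic on Stein open sets, \cite{Bu}, and (ii) follows.
\end{proof}

\subsection{Base changes}
Let $\sigma=(x,t)$ vary in a neighborhood $S$ of $K\times\{0\}$ in $\U\times\C$, and fix a compact neighborhood $S_0\subset S$ of $K\times\{0\}$. For $t\ne0$, let $Z_\sigma$ and $\F_\sigma$ be the pullbacks of $Z$ and $\F$ to $B$ under $w\mapsto x+tw$.

A \emph{base change} consists of a generically locally biholomorphic mapping $S'\to S$, where $S'$ is a manifold with finitely many components, a compact set $S'_0\subset S'$ whose image contains $S_0$, and a shrinking of $B$. We pull everything back and keep the notation $S,S_0,B$. Passing to a finite open covering of $S_0$ is a base change, so by compactness we may always work near a point $(\sigma_0,0)$. A point of $S$ is \emph{generic} if it lies outside a nowhere dense analytic subset, which contains $\{t=0\}$ and which we enlarge finitely many times. Such a subset and its image have measure zero. Thus the generic points of $S_0$ always give a dense set of parameters $(x,t)$ near $K\times\{0\}$.

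We need the local flattening theorem \cite[Th\'eor\`eme~4]{HLT}: \emph{after a base change, a given coherent sheaf $\G$ on $S\times B$ has a quotient that is flat over $S$ and has the same generic fibers.} (The theorem is stated there for spaces. Apply it to the space with structure sheaf $\Ok\oplus\G$, $\G^2=0$, resolve the singularities of the base, and use that flatness is an open condition.) Flatness is preserved by further base changes.

Our next lemma describes the supremum norms on the $Z_\sigma$ by means of a flat family. It plays the role of the reduced fiber theorem \cite{BLR} in rigid geometry.

\begin{lma}\label{supnorm}
After a base change there are a subspace $\hat\Zc\subset S\times B$, flat over $S$, and holomorphic functions $\gamma_1,\dots,\gamma_k$ on $S\times B$ with the following properties. For generic $\sigma$, the formula $\iota g=(\gamma_jg)_j$ defines an injective mapping $\Ok_{Z_\sigma}\to\Ok_{\hat\Zc_\sigma}^k$. If $\sigma_\nu$ are generic and converge in $S$, then a sequence of sections $g_\nu$ of $\Ok_{Z_{\sigma_\nu}}$ is locally uniformly bounded if and only if $\iota g_\nu$ is tame.
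\end{lma}

\begin{proof}
We may assume that $\kappa=N-n>0$. Let $\Zc$ always denote the closure of the union of the generic $\{\sigma\}\times Z_\sigma$. It has pure dimension $\dim S+n$, and after flattening, all its non-empty fibers have dimension $n$. Near a point $(\sigma_0,0)\in\Zc$ we can thus find linear coordinates $w=(w',w'')\in\C^n\times\C^\kappa$ and Weierstrass polynomials $R_l(\sigma,w',w''_l)$, $l=1,\dots,\kappa$, without multiple factors, that vanish on $\Zc$. We take $B=B'\times B''$ to be a polydisc that contains all their roots, and we let $\hat\Zc$ be the space defined by the $R_l$. It is flat over $S$.

Let $\Delta(\sigma,w')$ be the product of the discriminants. By Hironaka's theorem we may assume that the Taylor coefficients of $\Delta$ with respect to $w'$ generate the ideal of a monomial $\sigma^a$ in local coordinates on $S$. Then $\Delta=\sigma^a\Delta'$, where $\Delta'(\sigma,\cdot)\not\equiv0$ for every $\sigma$. Next we make the base change that raises each coordinate on $S$ to the power $(\max\deg R_l)!$. Near a point where $\Delta'\ne0$ this kills the monodromy of the roots of the $R_l$, so they are holomorphic there. Thus $\Zc$ is locally a union of holomorphic graphs over $\{\Delta'\ne0\}$.

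Let $b_1,\dots,b_k$ generate the direct image on $S\times B'$ of the sheaf of weakly holomorphic functions on $\Zc$. Consider the Lagrange interpolation formula
\begin{equation}\label{lagrange}
G_j(w)=\sum_\zeta(b_jg)(w',\zeta)\prod_l\frac{R_l(\sigma,w',w''_l)}{w''_l-\zeta_l},\qquad\Delta(\sigma,w')\neq0,
\end{equation}
where the sum is over the points $(w',\zeta)\in Z_\sigma$. With $g=1$ it defines, by Riemann's extension theorem, holomorphic functions $\gamma_j$ on $S\times B$. They are equal to $b_j\prod_l\partial R_l/\partial w''_l$ on $\Zc$ and vanish on the other components of $\hat\Zc$. Since $\hat\Zc_\sigma$ is reduced for generic $\sigma$, $\iota$ is well-defined and injective.

Now take $y\in B$ and a small polydisc $\Pi'\times\Pi''$ around $y$ such that $R_l(\sigma_\infty,w',\cdot)$ has no zeros on $\partial\Pi''_l$ for $w'\in\overline{\Pi'}$. The same then holds for $\sigma_\nu$ if $\nu$ is large. From now on $\zeta$ is restricted to $\Pi''$. If $g_\nu$ is bounded, then \eqref{lagrange} gives bounded lifts of $\gamma_jg_\nu$ to $\Pi'\times\Pi''$, so $\iota g_\nu$ is tame. Conversely, assume that $G_{j\nu}$ are bounded lifts near the closed polydisc. By the residue theorem the sums
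$$
\sum_\zeta(b_jg_\nu)(w',\zeta)=\frac1{(2\pi i)^\kappa}\int_{\partial\Pi''_1\times\dots\times\partial\Pi''_\kappa}\frac{G_{j\nu}\,dw''}{R_1\cdots R_\kappa}
$$
are uniformly bounded. Near a point $(\sigma_\infty,w')$ where $\Delta'\ne0$, the weakly holomorphic function that is $1$ on one of the graphs and $0$ on the others is a holomorphic combination of the $b_j$. Hence the plurisubharmonic functions $\max_\zeta|g_\nu(w',\zeta)|$ are uniformly bounded on compact subsets of $\Pi'\setminus\{\Delta'(\sigma_\infty,\cdot)=0\}$. There is a small disc with center $y'$ whose boundary lies in this set. By the maximum principle on its small translates, $g_\nu$ is uniformly bounded near $y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{uniform}]
Let $V$ be the space of tuples $(u_\alpha)_{|\alpha|\le m}$, $u_\alpha\in\C^\varrho$, and define commuting nilpotent operators $h=(h_1,\dots,h_N)$ on $V$ by $(h_lu)_\alpha=u_{\alpha+e_l}$. Let
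$$
\Lambda_\sigma\colon\F_\sigma\to\Ok_{Z_\sigma}\otimes V,\qquad\Lambda_\sigma g(w)=\big(t^{-|\alpha|}\La_\alpha g(x+tw)\big)_\alpha .
$$
Then $|\Lambda_\sigma g|\sim|g|_{|t|}$, and \eqref{leibniz} means that $\Lambda_\sigma(ag)=a(w+h)\Lambda_\sigma g$ for holomorphic $a(w)$. The invertible differential operator $\Theta=\exp(\sum h_l\,\partial/\partial w_l)$ on $\Ok_{S\times B}\otimes V^k$ satisfies $\Theta(aG)=a(w+h)\Theta G$. Both $\Theta$ and $\Theta^{-1}$ are $\Ok_S$-linear and preserve locally bounded sequences. Let $\G$ be the quotient of $\Ok_{S\times B}\otimes V^k$ by the images of the matrices $\Theta^{-1}R_l\Theta=R_l(\sigma,w-h)$. Then $\Theta$ is an $\Ok_S$-linear isomorphism $\G\to\Ok_{\hat\Zc}\otimes V^k$, so $\G$ is flat. For generic $\sigma$ we get an $\Ok$-linear injection
$$
\Theta^{-1}\iota\Lambda_\sigma\colon\F_\sigma\to\G_\sigma.
$$
By Lemma~\ref{supnorm}, a sequence $g_\nu$ has tame image if and only if $|\Lambda_{\sigma_\nu}g_\nu|$ is locally bounded.

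Let $g_1,g_2,\dots$ be generators for $\F$. The images of $t^mg_1,t^mg_2,\dots$ are restrictions of holomorphic sections of $\G$ over $S\times B$. Divide $\G$ by these sections, and let $\mathcal Q$ be the flat quotient of the result that is given by the flattening theorem. Then $\F'=\ker(\G\to\mathcal Q)$ is flat, and $\F'_\sigma=\F_\sigma$ for generic $\sigma$. After a last base change, $\F'$ and $\mathcal Q$ have finite free resolutions. By Lemma~\ref{flat}~(i), applied to $\mathcal Q$, a sequence in $\F'$ is tame as soon as it is tame in $\G$. Thus, for generic $\sigma_\nu$ that converge in $S$,
\begin{equation}\label{key}
g_\nu\text{ is tame in }\F'\iff|\Lambda_{\sigma_\nu}g_\nu|\text{ is locally uniformly bounded.}
\end{equation}

Multiplying $t$ by a constant, we may assume that $\overline W\subset B$. Suppose that no constant $C$ works for all generic $\sigma\in S_0$. Then there are generic $\sigma_\nu$, converging in $S_0$, and cocycles $g_\nu$ bounded by $1$ that have no primitives bounded by $\nu$ on the smaller sets. By \eqref{key}, $(g_\nu)$ is a cocycle with values in the sheaf of tame sequences. By Lemma~\ref{flat}~(ii) and Leray's theorem it is the coboundary of a tame cochain, and this cochain is uniformly bounded on the smaller sets. This is a contradiction.

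Thus the proposition holds for a dense set of parameters. An arbitrary $(x,t)$ with $t>0$ is handled by a nearby generic parameter, after slightly shrinking $W,W_l$ and slightly enlarging $W',W'_l$.
\end{proof}

\begin{remark}\label{complete}
Assume that $g_\nu$ are sections of $\F$ and that all $\La_\alpha g_\nu$ converge locally uniformly. For a subsequence, $2^\nu(g_{\nu+1}-g_\nu)$ is then tame, by \eqref{key} with $\sigma_\nu$ constant, so the subsequence converges to a section of $\F$. For the norm $|\cdot|_X$ this completeness is proved in \cite{A}.
\end{remark}

\section{Solving the $\dbar$-equation}\label{solving}

\subsection{Polyanalytic cochains}
Given a finite family of convex open sets, consider alternating \v Cech cochains with values in polyanalytic forms. On the component of \v Cech degree $\mu$ we use the total differential $D=\delta+(-1)^\mu\dbar$.

Let $W$ be convex with diameter $\lesssim t$. The usual Poincar\'e homotopy in the variable $\bar z$, with center in $W$ and with the coefficients $g_{\beta I}$ treated as constants, is an operator $H$ on polyanalytic forms. It satisfies $\dbar H+H\dbar=I$ on forms of positive degree, it does not increase the total degree in $(\bar z,d\bar z)$, and $\|HP\|_{W,t}\lesssim\|P\|_{W,t}$ with a constant that does not depend on the degree of $P$.

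\begin{lma}\label{total}
Proposition~\ref{uniform} holds also for polyanalytic $D$-cocycles of total degree $q\ge1$, with the norms $\|\cdot\|_{\,\cdot\,,t}$. The total degree in $(\bar z,d\bar z)$ does not increase, and the constant does not depend on it.
\end{lma}

\begin{proof}
Let $F^\mu$ be the non-zero component of the cocycle $F$ with lowest \v Cech degree. It is $\dbar$-closed. If $\mu<q$, we subtract $(-1)^\mu DHF^\mu=F^\mu\pm\delta HF^\mu$. After at most $q$ steps we are left with an $\F$-valued $q$-cocycle, to which Proposition~\ref{uniform} applies.
\end{proof}

If $\chi_v$ is a partition of unity subordinate to the family, let
\begin{equation}\label{collate}
\rho(F)=\sum_\mu\sum_{v_0,\dots,v_\mu}\chi_{v_0}\dbar\chi_{v_1}\w\dots\w\dbar\chi_{v_\mu}\w F_{v_0\dots v_\mu}.
\end{equation}
Since $\sum\dbar\chi_v=0$ we have $\dbar\rho(F)=\rho(DF)$, as in Weil's proof of the de Rham theorem.

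\subsection{The estimate for smooth forms}
Fix a compact neighborhood $K\subset\U$ of $x$. Let $v_0$ be a vertex of a large level $i$ such that $x\in Q_{v_0}$, and let $\Omega'=Q_{v_0}$ and $\Omega=9Q_{v_0}\subset K$.

\begin{prop}\label{apriori}
There is $s_1$, depending only on $\F$, $\La$ and $K$, such that the following holds for non-integer $s>s_1$ and $1\le p\le\infty$. If $\phi$ is a smooth $\dbar$-closed $(0,q)$-form in $\Omega$, $q\ge1$, and $\|\phi\|_{s,p,\Omega}<M$, then there is a smooth $\psi$ such that $\dbar\psi=\phi$ in $\Omega'$ and $\|\psi\|_{s+1,p,\Omega'}\le C_sM$.
\end{prop}

\begin{proof}
For $j\ge i$, let $\Gamma_j$ be the set of vertices of level $j$ in the closed cube with center $x_{v_0}$ and side $16(t_i-t_j)$. Then $\Gamma_i=\{v_0\}$. If $v\in\Gamma_j$, then $5Q_v\subset8Q_{v_0}$, and $4Q_v$ is covered by the cubes $Q_{v'}$, $v'\in\Gamma_{j+1}$.

\smallskip\noindent
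\emph{Step 1: closed approximants.}
By Section~\ref{prel}, $\phi=\dbar u$ for some smooth $u$ in $\Omega$, for which we have no estimate. Let $J$ be large, depending on $u$. For $v\in\Gamma_J$ let $U_v$ be the Taylor approximant of $u$ with $d=[s]+m+2$, and let $P_v=\dbar U_v$, which is a Taylor approximant of $\phi$. For $i\le j<J$ and $v\in\Gamma_j$ let $P_v$ be almost optimal in the definition of $E_v(\phi)$. Let $\epsilon_j$ be the $\ell^p$-norm of $E_v(\phi,P_v)$ over $\Gamma_j$. By \eqref{taylor} we may assume that
\begin{equation}\label{eps}
\|(t_j^{-s}\epsilon_j)_{i\le j\le J}\|_{\ell^p}\le M.
\end{equation}
We now replace $P_v$ by the $\dbar$-closed form $P_v-H\dbar P_v$ in $4Q_v$; this changes nothing at level $J$. Let $d_j$ be the $\ell^p$-norm of the numbers $\|P_v-P_{v'}\|_{4Q_v\cap4Q_{v'},t_j}$, where $v\in\Gamma_j$ and $v'\in\Gamma_j\cup\Gamma_{j+1}$. By both parts of Lemma~\ref{compare},
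\begin{equation}\label{dj}
d_j\le C_st_j^{q-2n/p}(\epsilon_j+\epsilon_{j+1}),\qquad\|P_{v_0}\|_{4Q_{v_0},t_i}\le C_sM.
\end{equation}

\smallskip\noindent
\emph{Step 2: from one scale to the next.}
Say that a $D$-cocycle $F$ of total degree $q$ on a family of cubes is \emph{adapted} if its component of \v Cech degree $0$ is $(P_v)$. Its \emph{error} is the $\ell^p$-norm of the norms of all its other components. The cocycle $DU$ on $\{3Q_v\}_{v\in\Gamma_J}$ is adapted. By Lemma~\ref{compare} and \eqref{taylor}, applied to $u$ and $s+1$, its error satisfies
\begin{equation}\label{eJ}
e_J=o(t_J^{s+q-2n/p}).
\end{equation}

We claim that an adapted cocycle on $\{3Q_v\}_{v\in\Gamma_{j+1}}$, with error at most $e_{j+1}$, extends to an adapted cocycle on
\begin{equation}\label{twolevels}
\{2Q_v\}_{v\in\Gamma_{j+1}}\cup\{3Q_v\}_{v\in\Gamma_j},
\end{equation}
with error
\begin{equation}\label{recursion}
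e_j\le C_0(e_{j+1}+d_j),
\end{equation}
where $C_0\ge1$ depends only on $\F$, $\La$ and $K$.

To see this, split $\Gamma_j$ into $c=8^{2N}$ classes according to $x_v/t_j$ modulo $8$. The cubes $4Q_v$ in one class are disjoint. We add the classes one at a time. Assume that after $a$ steps we have an adapted cocycle $F$ on the family that consists of $(3-a/c)Q_v$ for $v\in\Gamma_{j+1}$ and $(4-a/c)Q_v$ for $v$ in the first $a$ classes. Let $v$ be in the next class. The family induces a covering of $(4-a/c)Q_v$, on which we regard $P_v$ as a cochain of \v Cech degree $0$. Then $F-P_v$ is a $D$-cocycle, and each of its components is either a difference $P_{v'}-P_v$ or a component of $F$ of positive \v Cech degree. By Lemma~\ref{total} we can solve
$$
DY=F-P_v
$$
with bounds, after replacing $a$ by $a+1$ in the sizes of all cubes. For a simplex $\tau$ of the old family, let $F_{v\tau}=Y_\tau$, and let $F_v=P_v$. The displayed equation says precisely that $DF=0$ on the simplices that contain $v$. No simplex contains two vertices from the new class, so these can be treated independently.

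Up to translation and dilation only finitely many configurations of cubes occur, and each cube meets a bounded number of others. By Lemma~\ref{total}, the new error is therefore at most a constant times the sum of the old error and $d_j$, and the constant does not depend on $j$, $p$ or $s$. After $c$ steps the claim follows.

We apply the claim for $j=J-1,\dots,i$. With $e'_j=t_j^{2n/p-q-s}e_j$, we get from \eqref{dj} and \eqref{recursion} that
$$
e'_j\le C_02^{2n-s}e'_{j+1}+C_st_j^{-s}(\epsilon_j+\epsilon_{j+1}).
$$
If $s>s_1:=2n+1+\log_2C_0$, then the first coefficient is less than $1/2$. By \eqref{eps} and \eqref{eJ} we conclude that, for large $J$,
\begin{equation}\label{errors}
\|(e'_j)\|_{\ell^p}\le C_sM.
\end{equation}

\smallskip\noindent
\emph{Step 3: the solution.}
For each $j$ choose $\chi_v$, $v\in\Gamma_j$, with $\supp\chi_v\subset\frac32Q_v$ and $|\nabla^l\chi_v|\lesssim t_j^{-l}$, whose sum is $1$ on the union of the $Q_v$. Let $\phi_j$ be obtained by applying \eqref{collate} to our cocycle at level $j$. In $\Omega'$ we then have
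$$
\phi_i=P_{v_0}=\dbar HP_{v_0},\qquad\phi_J=\dbar\sum_{v\in\Gamma_J}\chi_vU_v .
$$
To compare two consecutive levels, let $F$ be the cocycle on \eqref{twolevels}. The functions $(1-\lambda)\chi_v$, $v\in\Gamma_j$, and $\lambda\chi_v$, $v\in\Gamma_{j+1}$, form a partition of unity on $\Omega'\times[0,1]$. Formula \eqref{collate}, with $\dbar+d_\lambda$ in place of $\dbar$, gives a $(\dbar+d_\lambda)$-closed form $A_\lambda+d\lambda\w B_\lambda$, where $A_0=\phi_j$ and $A_1=\phi_{j+1}$. Thus
$$
\phi_{j+1}-\phi_j=\dbar\psi_j,\qquad\psi_j=\int_0^1B_\lambda\,d\lambda .
$$
Only components of $F$ of \v Cech degree $\mu\ge1$ contribute to $B_\lambda$. Such a component is a $(0,q-\mu)$-form, and it is multiplied by a product of cutoff functions, $\mu-1$ of which are differentiated. The support of this product has distance at least $t_j/4$ to the boundary of the set where the component is defined. By Cauchy's estimates in $\bar\omega$, $\psi_j$ is therefore a block of level $j$ with size at most
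$$
C_st_j^{2n/p}t_j^{-(\mu-1)-(q-\mu)}e_j=C_st_j^{s+1}e'_j.
$$
By \eqref{errors} and Lemma~\ref{blocks}, with $s+1$ in place of $s$, we get $\|\sum\psi_j\|_{s+1,p,\Omega'}\le C_sM$. Now
$$
\psi=HP_{v_0}+\sum_{j=i}^{J-1}\psi_j+\Big(u-\sum_{v\in\Gamma_J}\chi_vU_v\Big)
$$
is smooth and $\dbar\psi=\phi$ in $\Omega'$. The first term has norm at most $C_sM$ by \eqref{dj}. The norm of the last term tends to $0$ as $J\to\infty$, as in the proof of Lemma~\ref{decompose}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $s>s_0:=s_1+1$, and let $\phi_\nu$ be smooth forms that tend to $\phi$ in $W^{s,p}_{0,q}(\Omega)$. Then $\|\dbar\phi_\nu\|_{s-1,p,\Omega}\to0$. By Proposition~\ref{apriori} there are smooth $\theta_\nu$ with $\dbar\theta_\nu=\dbar\phi_\nu$ and $\|\theta_\nu\|_{s,p,\Omega'}\to0$. So in $\Omega'$, $\phi$ is the limit of the smooth $\dbar$-closed forms $\phi_\nu-\theta_\nu$.

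If $q=0$ these forms are sections of $\F$, and so is $\phi$, by \eqref{lelong} and Remark~\ref{complete}. If $q\ge1$ and $\phi\neq0$, we write $\phi$ in $\Omega'$ as a series of smooth $\dbar$-closed forms whose norms have sum less than $2\|\phi\|_{s,p,\Omega}$. We apply Proposition~\ref{apriori} to each term, with a smaller pair of cubes, and add the solutions. The theorem follows, with the smallest of the cubes as $\Omega'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{global}~(i)]
The differential operators $\Ok_X\to\Ok_Z$ of order at most $m$ form a coherent $\Ok_Z$-module. Since $X$ is compact, we can fix $m$ so that a tuple $\La$ of local generators is injective everywhere. By the end of Section~\ref{norms} we get fine sheaves $W^{s-q,p}_{0,q,loc}$ on $X$, and a finite partition of unity defines norms on their spaces of global sections. By Theorem~\ref{main} these sheaves form a resolution of $\Ok_X$ if $s$ is large. Since $H^q(X,\Ok_X)$ has finite dimension, $\dbar$ has closed range, and for $p=2$ each class has a unique representative orthogonal to the range.
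\end{proof}

\section{$L^p$-estimates when $X_{red}$ is smooth}\label{pointwise}

We now use the setting of Section~\ref{smoothred}, so that $\U=Z$ and the smooth forms are the sections of $\E_X^{0,*}$. Our pointwise norm is, roughly speaking, the largest one that obeys Leibniz' rule and Cauchy's estimates of order $s$.

\begin{df}
For an integer $s\ge0$ and $y\in Z$ we let
\begin{equation}\label{ptnorm}
|\phi|_{X,s}(y)=\inf\sum_kr_k^{-s}\Big(\sum_{l\le s+m}r_k^l|\nabla^la_k(y)|\Big)\sup_{B(y,r_k)}|g_k|_{r_k}.
\end{equation}
The infimum is over all finite representations $\phi=\sum a_kg_k$ near $y$, where $a_k$ are smooth forms on $Z$, $g_k\in\Ok_X(B(y,r_k))$, and the radii $r_k$ are at most a fixed small number $r_*$.
\end{df}

For smooth $\phi$ this function is locally bounded. It is upper semicontinuous, since a representation at $y$ works at nearby points with slightly smaller radii. By \eqref{leibniz} and Cauchy's estimates,
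\begin{equation}\label{dominates}
|\nabla^l\La_\alpha\phi|\lesssim|\phi|_{X,s},\quad l\le s+|\alpha|.
\end{equation}
If $a$ vanishes to order $s+m+1$ at $y$, then the cost of a term $ag$ in \eqref{ptnorm} tends to $0$ with its radius. Thus $|\phi|_{X,s}(y)$ depends only on a finite jet of $\phi$. Moreover, we may replace the $a_k$ by their Taylor polynomials of degree $s+m$, so the infimum is unchanged if we let $l$ run up to a larger number.

The norm is intrinsic, up to local equivalence. In fact, $r_*$ only affects the constants, and we have seen that $|g|_t$ is intrinsic. If $a$ is a form on $Z$ that is pulled back to $X$ by another projection, then $a=\sum a_\alpha(z)w^\alpha$, where $a_\alpha$ involves at most $|\alpha|$ derivatives of $a$. By \eqref{tnorm}, these extra derivatives are compensated for when $g$ is replaced by $w^\alpha g$. It is also clear that $|\xi\w\phi|_{X,s}\le C_\xi|\phi|_{X,s}$ for smooth $\xi$.

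\begin{ex}\label{generic}
Outside a nowhere dense analytic set, $\Ok_X$ is free over $\Ok_Z$ and each of the mappings $\phi\mapsto(w^\alpha\phi)_{|\alpha|=k}$ has constant rank. Choose a local basis $e_\nu$ adapted to their kernels, and let $m_\nu$ be the largest $|\alpha|$ such that $w^\alpha e_\nu\ne0$. Write $\phi=\sum\phi_\nu e_\nu$. Then \eqref{tnorm} becomes $|g|_t\sim\sum_\nu\sum_{|\beta|\le m_\nu}t^{|\beta|-m_\nu}|\partial_z^\beta g_\nu|$, and
$$
|\phi|_X\sim\sum_\nu\sum_{|\beta|\le m_\nu}|\partial_z^\beta\phi_\nu|,\qquad|\phi|_{X,s}\sim\sum_\nu\sum_{l\le s+m_\nu}|\nabla^l\phi_\nu|.
$$
In the last formula, $\gtrsim$ follows from Cauchy's estimates. For $\lesssim$, split $\phi_\nu$ into its Taylor polynomial of degree $s+m_\nu$, taken with radius $r_*$, and the remainder, taken with a radius that tends to $0$.
\end{ex}

Let $L^{p,s}_{0,q}(\V)$ be the completion of the smooth forms near $\overline\V$. If $\phi_k$ is a Cauchy sequence and $\La\phi_k\to0$ in $L^p$, then $|\phi_k|_{X,s}$ converges in $L^p$, and by Example~\ref{generic} the limit is $0$ almost everywhere. So an element $\phi$ of the completion is determined by $\La\phi$. The equation $\dbar\psi=\phi$ means that $\dbar\La\psi=\La\phi$ in the sense of currents on $Z$. In the Cohen-Macaulay case this agrees with \cite{AL2}.

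\begin{lma}\label{sandwich}
If $s\ge1$ is an integer, $\Omega'\subset\subset\Omega$, and $\phi$ is smooth, then
$$
\|\phi\|_{s-1/2,p,\Omega}\lesssim\big\||\phi|_{X,s}\big\|_{L^p(\Omega)},\qquad\big\||\phi|_{X,s}\big\|_{L^p(\Omega')}\lesssim\|\phi\|_{s+1/2,p,\Omega}.
$$
\end{lma}

\begin{proof}
If $\theta$ is a block of level $j$ and size $\epsilon$, then by \eqref{ptnorm} the $L^p$-norm of $|\theta|_{X,s}$ is $\lesssim t_j^{-s}\epsilon$. The second estimate thus follows from Lemma~\ref{decompose}.

For the first one, fix a cube $Q=5Q_v\subset\Omega$ of level $j$, let $t=t_j$, and take $y\in Q$. Consider a representation $\phi=\sum a_kg_k$ near $y$, and let $c_k$ be the terms in \eqref{ptnorm}. The forms $P_k=(T_y^{s+m-1}a_k)g_k$ are polyanalytic, and for each $l$,
\begin{equation}\label{pk}
|\nabla^l\La_\alpha P_k|\lesssim c_kr_k^{s+|\alpha|-l}\quad\text{in }B(y,r_k/2).
\end{equation}
Write $T=T_y^{s+|\alpha|-1}$. Since $\La_\alpha$ has order at most $m-|\alpha|$, we have $T\La_\alpha\phi=\sum T\La_\alpha P_k$. Let $P$ be the sum of those $P_k$ for which $r_k\ge2\diam Q$. We use \eqref{pk} to estimate $\La_\alpha P_k-T\La_\alpha P_k$ for these $k$, and $T\La_\alpha P_k$ for the others. For each $l$ this gives
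$$
|\nabla^l(\La_\alpha P-T\La_\alpha\phi)|\lesssim t^{s+|\alpha|-l}\sum c_k\quad\text{in }Q.
$$
With $E_v$ defined for the order $s-1/2$, it follows that
$$
E_v(\phi)\lesssim t^s\vol(Q)^{1/p}|\phi|_{X,s}(y)+\sum_{|\beta|<s+|\alpha|}t^{|\beta|-|\alpha|}\big\|\db^\beta(\La_\alpha\phi-T\La_\alpha\phi)\big\|_{L^p(Q)}.
$$
By Taylor's formula and \eqref{dominates},
$$
t^{|\beta|-|\alpha|}\big|\db^\beta(\La_\alpha\phi-T\La_\alpha\phi)(z)\big|\lesssim t^s\int_0^1|\phi|_{X,s}(y+\lambda(z-y))\,d\lambda .
$$
We take the $L^p$-mean over $y\in Q$, and use $y+\lambda(z-y)$ as a new variable in place of $y$ if $\lambda\le1/2$ and in place of $z$ otherwise. We find that $E_v(\phi)\lesssim t_j^s\||\phi|_{X,s}\|_{L^p(Q)}$. The first estimate follows by summing over $v$ and $j$ and using \eqref{dominates} for the jet.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainpt} and Corollary~\ref{global}~(ii)]
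By Lemma~\ref{sandwich}, $\phi$ defines an element of $W^{s-1/2,p}_{0,q}$. It is $\dbar$-closed, since the jet of $\dbar\phi$ vanishes. For large $s$, Theorem~\ref{main}, applied to the pair $(\F,\La)$ in Section~\ref{smoothred}, gives a solution in $W^{s+1/2,p}_{0,q-1}$. By Lemma~\ref{sandwich} again, it is in $L^{p,s}_{0,q-1}$ on a smaller neighborhood, with the desired estimate. If $\phi$ is smooth we use Proposition~\ref{apriori} instead. In the same way, a $\dbar$-closed element of $L^{p,s}_{0,0}$ is holomorphic. Hence the sheaves of forms $\phi$ such that $\phi$ and $\dbar\phi$ are locally in $L^{p,s}_{0,*}$ give a fine resolution of $\Ok_X$ over a given relatively compact open set, if $s$ is large.
\end{proof}

\section{An example where the $L^p$-estimates fail}\label{example}

In this section we prove Theorem~\ref{counter}. As on reduced cones, cf.~\cite{Ru1}, the obstruction is a cohomology class on a projective space. Here the reduced space is smooth, and the class is built into the multiplication of $\Ok_X$.

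\subsection{The space $X$}
Write $z=(z',z'')\in\C^r\times\C^{n-r}=Z$ and let
$$
d=2r+s+1,\qquad k=2d+2r+1,\qquad\xi=(z_1^d,\dots,z_r^d).
$$
For $u\in\Ok_Z^r$, let $\xi\times u=(\xi_iu_j-\xi_ju_i)_{i,j}\in\Ok_Z^{r^2}$. Let $\mathcal A=\Ok_Z[\tau]/(\tau^{k+1})$, and make $\mathcal M=\Ok_Z^r\oplus(\Ok_Z^{r^2})^k$ an $\mathcal A$-module by
$$
\tau\cdot(u,v_1,\dots,v_k)=(0,\xi\times u,v_1,\dots,v_{k-1}).
$$
We let $\Ok_X=\mathcal A\oplus\mathcal M$, where the product of any two elements of $\mathcal M$ is $0$. This is a finite free $\Ok_Z$-algebra whose reduction is $\Ok_Z$. So it defines a Cohen-Macaulay space $X$ with $X_{red}=Z$. As the coordinates $w$ we can take $\tau$ together with a basis for $\mathcal M$.

For a form or current $\psi$ on $X$, let $u(\psi)$ be its component in $\Ok_Z^r$. The last component of $\tau^k\psi$ is $\xi\times u(\psi)$. By \eqref{generators}, the operators $u$ and $\partial_z^\beta(\xi\times u)$, $|\beta|\le k$, thus belong to $\N_X$, and
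\begin{equation}\label{lower}
|u(\psi)|+\sum_{|\beta|\le k}|\partial_z^\beta(\xi\times u(\psi))|\lesssim|\psi|_X .
\end{equation}
On the other hand, the section $e=(\xi,0,\dots,0)$ of $\mathcal M$ is annihilated by all the coordinates $w$, so $|e|_t\lesssim|z'|^d$ by \eqref{tnorm}.

Let $b$ be the Bochner-Martinelli $(0,r-1)$-form in $z'$. Its coefficients are homogeneous of degree $1-2r$, and $\dbar b\w dz'$ is the unit point mass at $z'=0$. Let $\chi$ be a radial cutoff function in $\C^r$ that is $1$ near $0$, let $\chi_\epsilon=\chi(z'/\epsilon)$, and define the smooth forms
$$
\phi_\epsilon=(1-\chi_\epsilon)\,b\,e,\qquad\theta_\epsilon=\dbar\phi_\epsilon .
$$
Using \eqref{ptnorm} with one term and radius $|z'|$, we get for $\epsilon'<\epsilon$ that
$$
|\phi_\epsilon-\phi_{\epsilon'}|_{X,s}\lesssim\epsilon^{d+1-2r-s}=\epsilon^2,\qquad|\theta_\epsilon|_{X,s}\lesssim\epsilon^{d-2r-s}=\epsilon .
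$$
Thus $\phi=be=\lim\phi_\epsilon$ is a $\dbar$-closed element of $L^{\infty,s}_{0,r-1,loc}(X)$.

\subsection{The obstruction}
We first get rid of $z''$. Discard the terms of $u(\psi)$ that contain $d\bar z''$, and integrate the rest against a test function in $z''$ with small support and integral $1$. This operation commutes with $\dbar$ and with $\xi\times{}$, and we keep the notation $u(\psi)$ for the result. From now on all forms live near $0$ in $\C^r$, we write $z$ for $z'$, and $u(\phi)=b\xi$.

The power $\Delta^k$ of the Laplacian is a linear combination of $\db^\beta\partial_z^\beta$, $|\beta|=k$, and the derivatives of order $k$ of its fundamental solution are of class $C^{k-2r-1}=C^{2d}$. So \eqref{lower} gives, for a small ball $B$ around $0$,
\begin{equation}\label{regular}
\|u(\psi)\|_{L^1(B)}+\|\xi\times u(\psi)\|_{C^{2d}(B)}\lesssim\int_{\V_{red}}|\psi|_X\,dV .
\end{equation}
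This holds for any current $\psi$ such that $\La\psi$ is integrable.

\begin{lma}\label{rotation}
Let $\Psi$ be a smooth form in $\C^r\setminus\{0\}$ whose pullback under $z\mapsto\lambda z$ is $\lambda^{-a}\Psi$ for all $\lambda\in\C^*$, where $a\ge0$ is an integer. Let $\eta$ be a test form in $\C^r\setminus\{0\}$ that is invariant under $z\mapsto e^{i\vartheta}z$, and let $\eta_\epsilon$ be its pullback under $z\mapsto z/\epsilon$. If $v$ is a $(0,l)$-form, then for small $\epsilon$,
$$
\Big|\int\eta_\epsilon\w\Psi\w v\Big|\lesssim\epsilon^{2l}\|v\|_{C^{a+l}(B)}.
$$
\end{lma}

\begin{proof}
By rotation invariance, a term $z^\alpha\bar z^\beta d\bar z^I$ in $v$ contributes only if $|\alpha|-|\beta|-l=a$. We may therefore subtract the Taylor polynomial of degree $a+l-1$ and assume that the coefficients of $v$ are $O(|z|^{a+l})$. The substitution $z\mapsto\epsilon z$ then gives the factor $\epsilon^{-a}\epsilon^{a+l}\epsilon^l$.
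\end{proof}

Let $\xi^*=\bar\xi/|\xi|^2$. For a $\C^r$-valued $(0,r-1)$-current $u$ we define
$$
I_\epsilon(u)=\int\dbar\chi_\epsilon\w(\xi^*\cdot u)\w dz,\quad\text{so that}\quad|I_\epsilon(b\xi)|=1.
$$
For $u$ of any degree we have $u_j=\xi_j(\xi^*\cdot u)+\sum_i\xi_i^*(\xi\times u)_{ij}$ outside the origin. Since $\sum\xi_j\dbar\xi^*_j=0$, it follows that
\begin{equation}\label{split}
\dbar(\xi^*\cdot u)=\xi^*\cdot\dbar u+\sum_{i,j}\xi_i^*\dbar\xi_j^*\w(\xi\times u)_{ij}.
\end{equation}
Lemma~\ref{rotation} applies to $\xi_i^*\dbar\xi^*_j\w dz$ with $a=2d-r$, and to $\xi_j^*dz$ with $a=d-r$.

\begin{lma}\label{period}
If $u$ is a smooth $\dbar$-closed $\C^r$-valued $(0,r-1)$-form in $B$ and $\epsilon$ is small, then $|I_\epsilon(u)|\lesssim\|\xi\times u\|_{C^{2d-1}(B)}$.
\end{lma}

\begin{proof}
By Stokes' theorem, \eqref{split}, and Lemma~\ref{rotation} with $\eta_\epsilon=\chi_\epsilon-\chi_{\epsilon/2}$ and $l=r-1\ge1$,
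$$
|I_\epsilon(u)-I_{\epsilon/2}(u)|\lesssim\epsilon^2\|\xi\times u\|_{C^{2d-1}(B)}.
$$
Since $u$ is smooth, Lemma~\ref{rotation} also shows that $I_\epsilon(u)\to0$ as $\epsilon\to0$. Now sum over the dyadic scales.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Fix a small $\epsilon_0$. Assume that $\dbar\psi=\phi$, where $\psi$ is the limit in $L^1_{0,r-2}(\V)$ of smooth forms $\psi_\nu$. Then $u_\nu=\dbar u(\psi_\nu)$ are smooth and $\dbar$-closed. By \eqref{regular}, $u_\nu\to b\xi$ as currents, and $\xi\times u_\nu\to\xi\times b\xi=0$ in $C^{2d-1}(B)$. Thus $|I_{\epsilon_0}(u_\nu)|\to1$, which contradicts Lemma~\ref{period}.

Next assume that $r\ge3$ and that $\psi$ is a current solution with $|\psi|_X$ integrable. By \eqref{split} and Stokes' theorem,
$$
I_\epsilon(b\xi)=I_\epsilon(\dbar u(\psi))=-\sum_{i,j}\int\dbar\chi_\epsilon\w\xi_i^*\dbar\xi_j^*\w(\xi\times u(\psi))_{ij}\w dz .
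$$
By \eqref{regular} and Lemma~\ref{rotation} with $l=r-2\ge1$, the right hand side tends to $0$ with $\epsilon$. This is again a contradiction, so (i) is proved.

Finally, assume that $\psi_\epsilon$ are smooth, that $\dbar\psi_\epsilon=\theta_\epsilon$, and that $\int_{\V_{red}}|\psi_\epsilon|_X\,dV\to0$ along a sequence $\epsilon\to0$. Then $u_\epsilon=u(\phi_\epsilon-\psi_\epsilon)$ are smooth and $\dbar$-closed. By \eqref{regular}, $u_\epsilon\to b\xi$ in $L^1(B)$ and $\xi\times u_\epsilon=-\xi\times u(\psi_\epsilon)\to0$ in $C^{2d}(B)$. This contradicts Lemma~\ref{period}, and (ii) follows.
\end{proof}

\begin{remark}
Theorem~\ref{counter} does not rule out an $L^p$-estimate for $|\cdot|_X$ in which the data are smooth but the solution is not. We do not know whether such an estimate holds for $q\ge2$. Nor do we know whether, for large $s$, the norm in Theorem~\ref{mainpt} can be replaced by the sum of the left hand sides of \eqref{dominates}.
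\end{remark}

\end{document}
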